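# Background gauge renormalization and anomaly cancellation for reducible and nonlinear gauge symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the background gauge and BRST identities can be satisfied to all orders if and only if the one-loop background determinant is gauge invariant up to a local term. The gauge symmetry may be reducible and may act nonlinearly, and no power counting is used. The result covers gravity coupled to Yang–Mills fields, chiral fermions, gauged sigma models and antisymmetric tensors with Chern–Simons couplings. It therefore gives an Adler–Bardeen theorem for the Green–Schwarz mechanism. When an invariant regularization exists, we obtain the renormalized action to all orders and find that the gauge transformations are not deformed.

## 1. Introduction

In the background field method [1], a gauge field is written as a classical part $B$ plus a quantum part $Q$, and the gauge condition is built from $D_\mu(B)=\partial_\mu+gB_\mu\wedge$. The gauge-fixed action then has two symmetries. One is the background symmetry

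$$\delta_\epsilon B_\mu=D_\mu(B)\epsilon,\qquad \delta_\epsilon Q_\mu=g\,Q_\mu\wedge\epsilon, \tag{1}$$

which is linear in the quantum field. The other is BRST symmetry, which is not. Both are needed beyond one loop, where subgraphs have external $Q$ lines [2].

Frenkel and Taylor [3] pointed out that the action $\bar\Gamma$ used in practice, which has no terms linear in $Q$, does not obey the BRST identities. For four-dimensional Yang–Mills theory they found its renormalized form by renormalizing the full action $\Gamma$ first and removing the linear terms afterwards.

The most general results of this kind known to us are those of Anselmi [4] and Barvinsky et al. [5], which include gravity and non-renormalizable theories. They require an irreducible gauge algebra, generators at most linear in the fields, and an anomaly-free regularization. In [4] the first restriction was expected to be removable, and the second to be much harder.

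For anomalies, the Adler–Bardeen theorem [6] was extended to non-renormalizable theories in [7]. That proof treats general covariance, local Lorentz symmetry and Yang–Mills symmetry, and assumes a variant of the Kluberg-Stern–Zuber conjecture. For renormalizable Yang–Mills theories, the theorem was related to background independence in [8]. These results leave out antisymmetric tensor fields, and with them the Green–Schwarz mechanism [9]. All-order Green–Schwarz cancellation is known in a special holomorphic theory [10].

Here we replace irreducibility and linearity by one condition, the existence of a *covariant splitting* into background and quantum fields (section 2). In section 3 we solve the linearized BRST equation for any such theory and obtain the renormalized action. In section 4 we drop the invariant regularization and show that the one-loop determinant is the only obstruction to the identities. In section 5 we construct covariant splittings for nonlinear and for reducible symmetries. We also give a theory whose algebra closes off shell but whose generators are deformed by renormalization.

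Several of our tools are known. The BRST partner of $B$ comes from [2]. Background ghosts with their own partners, and nonlinear splittings of them, were studied by Grassi, Hurth and Quadri [11]. Geodesic splitting is standard for sigma models [12], and Kraus used local couplings to prove anomaly non-renormalization [13]. The new point is that, once the ghosts have backgrounds and partners, the BRST cohomology on background invariant functionals can be computed in a few lines, and it contains no anomalies.

## 2. The effective action $\bar\Gamma$

We work in Euclidean perturbation theory about a constant solution $B_0$. A *local* expression is a formal power series in the fields, with finitely many derivatives at each order in the fields and couplings. A dot includes integration over space-time. As in [3–5], we leave infrared questions aside.

Let $\Phi=(\phi,C)$ consist of the physical fields and the ghosts of all generations. The BRST operator $s$ is local, acts from the left and is nilpotent off shell. It gives $s\phi=R(\phi)C_1$, where a subscript on a ghost denotes its ghost number. The classical action $S(\phi)$ is local and invariant.

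Introduce a background copy $\hat\Phi=(B,\eta)$ of all these fields, and extend $s$ by treating $s\hat\Phi$ as further independent external fields. Let $s_0\hat\Phi$ be the expression $s\Phi$ evaluated at $\hat\Phi$. A *splitting* is a local invertible change of variables, preserving ghost number, which makes two replacements:

- $s\hat\Phi$ is replaced by external fields $\Omega$, which vanish exactly when $s\hat\Phi=s_0\hat\Phi$.
- $\Phi$ is replaced by quantum fields $q=(Q,c)$, which vanish exactly when $\Phi=\hat\Phi$.

By ghost number, $\phi$ is a function of $B$ and $Q$ only. We add antighosts $c^*$ (including any extra ghosts needed for gauge fixing) and multipliers $b$, and write $z=(q,c^*,b)$.

We call the splitting *covariant* if

$$sy=\delta_\eta y+\sigma y\qquad (y=B,\Omega,z), \tag{2}$$

with the following properties. The term $\sigma y$ does not contain $\eta$, and

$$\sigma q=-\Omega+O(q),\qquad \sigma c^*=b. \tag{3}$$

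The term $\delta_\eta y$ is a transformation $\delta_\epsilon y$ with $\eta_1$ as its parameter, and $\delta_\epsilon B=R(B)\epsilon$. This transformation acts linearly on each of $q,\Omega,c^*,b$, with coefficients depending only on $B$ and $\epsilon$. It acts on $\Omega$ as on $q$, and on $b$ as on $c^*$.

For example, in Yang–Mills theory with $\phi=B+Q$ and $C=\eta+c$,

$$\begin{aligned} sB&=D(B)\eta+\Omega_1, & sQ&=gQ\wedge\eta+D(B+Q)c-\Omega_1,\\ s\eta&=-\tfrac g2\,\eta\wedge\eta+\Omega_2, & sc&=-g\,\eta\wedge c-\tfrac g2\,c\wedge c-\Omega_2 .\end{aligned} \tag{4}$$

Let $K$ be the Zinn-Justin sources for $z$, transforming under $\delta_\epsilon$ in the dual representation. We call a functional *invariant* if it is independent of $\eta$ and is annihilated by every $\delta_\epsilon$. The zeroth order action is

$$\Gamma^{(0)}[S]=S(\phi)+s\Psi+(sz)\cdot K. \tag{5}$$

Here $\Psi(B,z)$ is an invariant local gauge fermion, at least quadratic in $z$, for which the propagators exist.

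Let $\mathcal D$ be the restriction of $s$ to $B,\eta,\Omega$, and define

$$(X,Y)=\frac{\delta_rX}{\delta K}\cdot\frac{\delta_lY}{\delta z}-\frac{\delta_rX}{\delta z}\cdot\frac{\delta_lY}{\delta K},\qquad \mathcal B(\Gamma)=\tfrac12(\Gamma,\Gamma)+\mathcal D\Gamma . \tag{6}$$

The BRST identity is $\mathcal B(\Gamma)=0$, and (5) obeys it because $s^2=0$. At $\eta=\Omega=0$ it is the usual Zinn-Justin equation. The linearized operator $\mathcal S_\Gamma=(\Gamma,\cdot\,)+\mathcal D$ satisfies

$$\mathcal S_\Gamma\mathcal B(\Gamma)=0,\qquad \mathcal S_\Gamma^2=(\mathcal B(\Gamma),\cdot\,) \tag{7}$$

identically. We write $\mathcal S$ for $\mathcal S_{\Gamma^{(0)}}$, so that $\mathcal S^2=0$.

Covariance has two consequences. First, $\eta$ occurs in (5) only in the term $(\delta_\eta z)\cdot K$. This is linear in $z$, so loop corrections do not depend on $\eta$. The $\eta$-dependent part of $\mathcal B(\Gamma^{(0)})=0$ shows that all terms in (5) of degree two or more in $z$ are invariant.

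Second, on functionals independent of $\eta$,

$$\mathcal S=\delta_\eta+\sigma, \tag{8}$$

where $\sigma$ now acts on $K$ as well. If $X$ is invariant, then $0=\mathcal S^2X=\delta_\eta\sigma X+\sigma^2X$, and the two terms must vanish separately. So $\mathcal SX=\sigma X$ is invariant. The bracket of two invariant functionals is also invariant.

The operation $\Xi$ of [3] becomes

$$\bar\Gamma=\Xi(\Gamma)=\Gamma-z\cdot J,\qquad J(B)=\frac{\delta_l\Gamma}{\delta z}\bigg|_{z=K=\Omega=\eta=0}. \tag{9}$$

Since $(z\cdot J,z\cdot J)=0$, the identity $\mathcal B(\Gamma)=0$ is equivalent to

$$\mathcal B(\bar\Gamma)+\mathcal S_{\bar\Gamma}(z\cdot J)=0. \tag{10}$$

Thus whenever we establish the BRST identity for $\Gamma$, we have the exact identity (10) for $\bar\Gamma$.

## 3. Renormalization

Let $w$ denote collectively $q,\Omega,c^*,b,K_{c^*},K_b$. We first solve the linearized equation.

*Let $X$ be an invariant local functional of non-negative ghost number, with $\mathcal SX=0$. Then*

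$$X=W(\phi)+\mathcal SY,\qquad W(B)=X|_{w=0}. \tag{11}$$

*Here $W$ is local and gauge invariant, and $Y$ is local, invariant and zero at $w=0$. If the ghost number of $X$ is positive, $W=0$.*

To prove this we may take $\Psi=0$. The canonical shift of $K$ by $\delta\Psi/\delta z$ relates the two operators $\mathcal S$. It commutes with $\delta_\epsilon$ and is the identity at $w=0$.

At $w=0$, $X$ depends only on $B$ and on the sources $K_q$, which have negative ghost number. So it vanishes there if its ghost number is positive. Otherwise it reduces to a gauge invariant functional $W(B)$. In that case $\mathcal SW(\phi)=sW(\phi)=0$, and by (8) $W(\phi)$ is invariant. Subtracting it, we may suppose that $X$ belongs to the space $I$ of invariant local functionals vanishing at $w=0$.

Arrange the variables $w$ in pairs, $u=(q,c^*,K_b)$ and $u'=(-\Omega,b,\pm K_{c^*})$. By (3) and (5), the sign can be chosen so that

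$$\sigma u=u'+O(u). \tag{12}$$

Every $\sigma w$ vanishes at $w=0$. For $\sigma\Omega$ this follows from ghost number. The variation $sb=-s\delta_\eta c^*$ is linear in $c^*$ and $b$, and so $\sigma K_{c^*}$ is linear in $K_b$. Hence $\sigma$ preserves $I$.

Let $h$ be the odd derivation with $hu'=u$ which annihilates all the other variables. It commutes with $\delta_\epsilon$, because $u$ and $u'$ transform alike. So $N=\sigma h+h\sigma$ preserves $I$, and it commutes with $\sigma$ there.

Every term produced by $h$ contains a factor $u$. From (12),

$$Nu=u+O(u^2),\qquad Nu'=u'+O(u),\qquad NB=O(u),\qquad NK_q=O(u).$$

Thus $N=N_0+N_1$, where $N_0$ counts the degree in $w$. Each term of $N_1$ either raises this degree, or keeps it and raises the degree in $u$. Both operators preserve $I$. It follows that $N$ is invertible on $I$, with

$$N^{-1}=\sum_{j\ge0}(-N_0^{-1}N_1)^jN_0^{-1}. \tag{13}$$

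Only finitely many terms contribute at each degree in $w$, so $N^{-1}$ preserves locality.

Now $N\sigma N^{-1}X=\sigma X=0$, and so $\sigma N^{-1}X=0$. Therefore $X=\sigma hN^{-1}X$, which proves (11) with $Y=hN^{-1}X$.

The field equations played no part in this argument. The partner $\Omega_2$ of the background ghost was essential. Without it, the Abelian anomaly $\int c\,F\wedge F$ would be a non-trivial invariant solution.

For the rest of this section we assume, as in [4,5], an invariant regularization. This means that $\Gamma$ obeys the BRST identity whenever the bare action does, and that divergences are local once subdivergences have been removed.

Consider bare actions of the form

$$\Gamma_R=e^{T}\,\Gamma^{(0)}[S_R]+\frac{e^T-1}{T}\,\mathcal DY,\qquad TX\equiv(X,Y). \tag{14}$$

Here $S_R=S+O(\hbar)$ is local and gauge invariant, and $Y=O(\hbar)$ is an invariant local functional of ghost number $-1$.

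The expression (14) is the value at $t=1$ of the solution of $\dot\Sigma=\mathcal S_\Sigma Y$ starting from $\Gamma^{(0)}[S_R]$. By (7), $d\mathcal B(\Sigma)/dt=(\mathcal B(\Sigma),Y)$, so $\mathcal B(\Gamma_R)=0$. Also $\dot\Sigma=\mathcal SY+(\Sigma-\Gamma^{(0)},Y)$, so $\Gamma_R-\Gamma^{(0)}$ is invariant.

Suppose that (14) makes $\Gamma$ finite through $n-1$ loops, and let $X$ be the $n$-loop divergence. It is local and independent of $\eta$, and the BRST identity gives $\mathcal SX=0$. By (8), $X$ is invariant. Write it as $W(\phi)+\mathcal SY_n$, using (11). The replacements

$$S_R\to S_R-\hbar^nW,\qquad Y\to Y-\hbar^nY_n$$

change (14) by $-\hbar^nX+O(\hbar^{n+1})$, and so remove the divergence. By induction we have the following result.

*In any theory with a covariant splitting and an invariant regularization, the renormalized action has the form (14) to all orders.*

At $\eta=\Omega=0$, (14) is just a local canonical transform of (5) with $S$ replaced by $S_R$. The gauge transformations, their algebra and their reducibility relations are the classical ones. By (11), each new term in $S_R$ is found from graphs with background legs only.

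Terms linear in $z$ do not enter one-particle irreducible loops, so the last step of [3] applies unchanged. The renormalized action for the background theory is

$$\bar\Gamma_R=\Xi(\Gamma_R). \tag{15}$$

The rescalings found in [3] are the special case in which $S_R=Z_g^{-2}S$ and the canonical transformation is linear.

## 4. Anomalies

We now assume no invariant regularization. We use only these standard properties of a subtraction scheme such as BPHZ [14].

(a) Terms at most linear in $z$ do not enter one-particle irreducible loops. Adding $\hbar^nX$ to the action changes $\Gamma$ by $\hbar^nX+O(\hbar^{n+1})$.

(b) Rigid symmetries which act linearly are respected.

(c) The quantum action principle holds. That is, $\mathcal B(\Gamma)$, and the variation of $\Gamma$ under a local transformation linear in $z$, are insertions of local operators. Hence the lowest order at which either identity fails is local.

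We also need two properties of the theory, which are verified in section 5. Let $\xi$ be the diffeomorphism part of $\epsilon$, taken to be zero if there is no gravity. Let $Z$ be the reducibility operator at $B_0$, so that $s_0\eta_1=Z\eta_2$ to first order in the fields.

(A) The fields $z,K,\Omega$ are tensors: on them $\delta_\epsilon$ is $\xi^\mu\partial_\mu$ plus multiplication by a matrix.

(B) The theory has a compact group $G_0$ of rigid symmetries, acting linearly on all the variables. Up to terms $Z\lambda$, every power series solution of $R(B_0)\epsilon=0$ is a combination of values $k(B_0)$ of local parameters $k(B)$ for which $\delta_k$ is a translation or a generator of $G_0$.

Let $\Gamma_{\det}(B)$ be the renormalized one-loop functional at $z=K=\Omega=0$. It is half the logarithm of the superdeterminant of the quadratic action in the background $B$. Our main result is the following.

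*In a theory with a covariant splitting and properties (A) and (B), local counterterms can be chosen so that $\Gamma-\Gamma^{(0)}$ is invariant and $\mathcal B(\Gamma)=0$ to all orders, if and only if*

$$\delta_\epsilon\Gamma_{\det}(B)=\delta_\epsilon W_1(B) \tag{16}$$

*for some local functional $W_1$.*

The condition is necessary, as one sees by putting $z=K=\Omega=0$ at one loop. We prove that it is sufficient.

Introduce an external scalar $\tau(x)$, with $\delta_\epsilon\tau=\xi^\mu\partial_\mu\tau$. If $X$ is an invariant local functional of degree $m\ge1$ in $y=(z,K,\Omega)$, define

$$X[\tau]=\frac1m\int\tau\sum_y y\,\frac{\delta_lX}{\delta y}. \tag{17}$$

Then $X[1]=X$. Also $X[\tau]$ is invariant, since by (A) multiplication of the tensors $y$ by a scalar commutes with $\delta_\epsilon$.

Apply (17) to the terms of (5) which are cubic or higher in $z$, and to the quadratic terms which contain $K$ or $\Omega$. Add the counterterm $-\hbar W_1(B)$. All further counterterms will vanish at $\tau=0$. So at $\tau=0$ the only loop correction is $\hbar(\Gamma_{\det}-W_1)$, which is invariant. At each order in $\hbar$ and in $y$, only finitely many powers of $\tau$ occur.

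Let $\Gamma^{(j)}$ be the coefficient of $\hbar^j$ in $\Gamma$. Suppose that rigidly invariant counterterms, independent of $\eta$, have been chosen so that:

- $\Gamma^{(j)}$ is invariant for all $\tau$ when $1\le j<n$;
- $\mathcal B(\Gamma)=O(\hbar^n)$ at $\tau=1$.

We restore the two identities at order $n$ in turn.

**The background identity.** Let $\gamma$ act as $\delta_\eta$ on $B,z,K,\Omega,\tau$, and as $s_0$ on $\eta$. Apart from its action on the scalar $\tau$, it is the part of $\mathcal S$ which raises the ghost number carried by $\eta$ by one. No part of $\mathcal S$ raises this number by more, so $\gamma^2=0$.

By (c), the breaking $\gamma\Gamma^{(n)}$ is local. It is annihilated by $\gamma$ and vanishes at $\tau=0$. Take its part of degree $m\ge1$ in $\tau$, and let $m\alpha$ be the functional derivative of this part with respect to $\tau(x)$. The part is then $\int\tau\alpha$, and differentiating its consistency condition gives

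$$\gamma'\alpha\equiv\gamma\alpha-\partial_\mu(\hat\xi^\mu\alpha)=0, \tag{18}$$

where $\hat\xi$ is the background diffeomorphism ghost. Equation (18) holds pointwise, with no total derivative left over. The operator $\gamma'$ is nilpotent, because $\gamma\int\tau\alpha=\int\tau\gamma'\alpha$.

The density $\alpha$ is linear in $\eta_1$. By (b), it is a *rigid scalar*: it has no explicit dependence on $x$ and is a scalar under $G_0$. Again by (b), it vanishes when $\eta_1$ is replaced by any $k(B)$. We claim that any solution of (18) with these properties is $\gamma'\beta$, for a local rigid scalar $\beta$ independent of $\eta$.

Expand in powers of all the fields, using $B-B_0$ for $B$, and let $\alpha_0$ be the lowest term of $\alpha$. It is annihilated by the linear part $\gamma_0$ of $\gamma'$. This acts as

$$\gamma_0B=R(B_0)\eta_1,\qquad \gamma_0\eta_1=Z\eta_2,$$

and gives zero on $z,K,\Omega,\tau$. Regard the fields and their derivatives at a point as independent variables.

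The terms containing $\eta_2$ in $\gamma_0\alpha_0=0$ say that $\alpha_0$ vanishes for $\eta_1=Z\lambda$. It also vanishes for $\eta_1=k(B_0)$. By (B), it therefore vanishes on the whole kernel of $R(B_0)$.

Choose linear coordinates among $B-B_0$ and its derivatives so that some, $x^i$, have linearly independent $\gamma_0x^i$, and the rest are annihilated by $\gamma_0$. Then $\alpha_0=\sum_i(\gamma_0x^i)\alpha_i$. The remaining terms in $\gamma_0\alpha_0=0$ say that this one-form in the $x^i$ is closed. The Poincaré lemma gives $\alpha_0=\gamma_0\beta_0$ with $\beta_0$ polynomial. Averaging over $G_0$ makes $\beta_0$ a rigid scalar.

For a rigid scalar, $\gamma'\beta_0$ vanishes at $\eta_1=k(B)$. So $\alpha-\gamma'\beta_0$ has the same properties as $\alpha$ and starts at a higher order. Iteration proves the claim. It does not change the degrees in $y$ and $\tau$.

The counterterms $-\hbar^n\int\tau\beta$, one for each $m$, now make $\Gamma^{(n)}$ invariant for all $\tau$. They vanish at $\tau=0$.

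**The BRST identity.** Put $\tau=1$. The coefficient of $\hbar^n$ in $\mathcal B(\Gamma)$ is

$$\Delta=\mathcal S\Gamma^{(n)}+\frac12\sum_{j=1}^{n-1}(\Gamma^{(j)},\Gamma^{(n-j)}). \tag{19}$$

It is invariant, because every $\Gamma^{(j)}$ in it is. It is local by (c), and $\mathcal S\Delta=0$ by (7). Its ghost number is one, so (11) gives $\Delta=\mathcal SY$, with $Y$ invariant and of positive degree in $y$.

The counterterm $-\hbar^nY[\tau]$ removes $\Delta$. It preserves the background identity at this order and vanishes at $\tau=0$. This completes the induction and the proof.

Any invariant quadratic terms which are treated as perturbations may also be multiplied by $\tau$, using (17). So it is enough to test (16) with the minimal covariant kinetic operators, as in the usual calculation of one-loop anomalies.

## 5. Covariant splittings

### Nonlinear generators

Let $sC=-\frac12[C,C]$, with field-independent structure constants, and let $R(\phi)$ be any local generators. Suppose that the space of fields has a gauge invariant connection with local Christoffel symbols. Its exponential map is a local power series, and we put

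$$\phi=\exp_BQ,\quad C=\eta+c,\quad sB=R(B)\eta+\Omega_1,\quad s\eta=-\tfrac12[\eta,\eta]+\Omega_2 .$$

Let $\ell_\epsilon$ be the derivative of $R(B)\epsilon$ with respect to $B$. Invariance of the connection means that $\delta B=R(B)\epsilon$ and $\delta Q=\ell_\epsilon Q$ together induce $\delta\phi=R(\phi)\epsilon$. Hence

$$\begin{aligned} sQ&=\ell_\eta Q+\Big(\frac{\partial\phi}{\partial Q}\Big)^{-1}\Big[R(\phi)c-\frac{\partial\phi}{\partial B}\Omega_1\Big], & s\Omega_1&=\ell_\eta\Omega_1-R(B)\Omega_2,\\ sc&=-[\eta,c]-\tfrac12[c,c]-\Omega_2, & s\Omega_2&=-[\eta,\Omega_2].\end{aligned} \tag{20}$$

For antighosts in any linear representation we take

$$sc^*=\delta_\eta c^*+b,\qquad sb=\delta_\eta b-\delta_{\Omega_2}c^*. \tag{21}$$

These equations have the form (2) and (3), so the splitting is covariant. The theories of [4,5] are the case of a flat connection. For a compact group acting on a finite-dimensional target, an invariant connection always exists, by averaging.

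### Antisymmetric tensors coupled to gravity

Consider, in $d$ dimensions:

- a vielbein, and a Yang–Mills field with compact group $G$;
- scalars and spinors with values in a finite-dimensional supermanifold on which $\mathrm{Spin}(d)\times G$ acts;
- neutral forms $P^I$, with degrees between $2$ and $d-1$.

Let $A$ comprise the Yang–Mills and spin connections, with $F=dA+A^2$. The tensor field strengths are

$$H^I=dP^I+\omega^I,\qquad dH^I=M^I. \tag{22}$$

Here $\omega^I$ is a polynomial, at least quadratic, in $A$, $F$ and the $P^J,H^J$ with $J<I$. The polynomial $M^I$ contains only $F$ and these $H^J$. Both are invariant under constant transformations in $\mathrm{Spin}(d)\times G$. The second equation in (22) is an identity in the free differential algebra generated by $A$ and $P$. The action $S$ is any local invariant, and may include Chern–Simons terms.

Take two copies of this algebra, the second marked by hats, and put $a=A-\hat A$. We first construct elements $p^I=P^I-\hat P^I+\theta^I$ such that

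$$\hat Da\equiv da+[\hat A,a]=F-\hat F-a^2,\qquad dp^I=H^I-\hat H^I-T^I . \tag{23}$$

Here $T^I$ is an invariant polynomial in $a,F,\hat F$ and the lower $p^J,H^J,\hat H^J$, and each of its terms contains $a$ or a $p^J$. The correction $\theta^I$ contains only lower fields, and each of its terms contains $a$ or a difference $P^J-\hat P^J$. This is an iteration of the usual transgression formula [15].

Assume (23) for $J<I$. Then $M^I-\hat M^I$ is a closed invariant polynomial in $\hat F,\hat H^J$ and the pairs $(a,\hat Da)$, $(p^J,dp^J)$. It vanishes when the pairs vanish. Let $\kappa$ be the derivation with $\kappa\hat Da=a$ and $\kappa\,dp^J=p^J$, and zero on the other variables. On invariant polynomials, $d\kappa+\kappa d$ counts the degree in the pairs. So $M^I-\hat M^I=dT^I$, with $T^I$ of the stated form.

Next, $\omega^I-\hat\omega^I-T^I$ is closed, and it vanishes when the two copies are identified. The same argument, applied to the differences $a$, $P^J-\hat P^J$ and their exterior derivatives, expresses it as $d\theta^I$. This proves (23). For example, $\omega=\mathrm{tr}(AF-\frac13A^3)$ gives

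$$p=P-\hat P+\mathrm{tr}(a\hat A),\qquad T=\mathrm{tr}\big[a(F+\hat F)-\tfrac13a^3\big].$$

Now let $\mathcal A$ and $\mathcal P^I$ be the sums of the forms $A$ and $P^I$ with all their ghosts. Signs are fixed by form degree plus ghost number. From here on $\xi$ is the diffeomorphism ghost, with $s\xi=\xi^\mu\partial_\mu\xi$. The BRST transformations say that $d+s-\mathcal L_\xi$ acts on $\mathcal A,\mathcal P,F,H$ as $d$ acts on $A,P,F,H$ in the free algebra [16].

Let $i_\xi$ be the derivation $dx^\mu\mapsto\xi^\mu$, so that $\mathcal L_\xi=[i_\xi,d]$. Put $\chi=\xi-\hat\xi$ and $\Omega^\xi=s\hat\xi-\hat\xi^\mu\partial_\mu\hat\xi$. By acting on functions and on $dx^\mu$, one finds

$$\tilde d\equiv e^{-i_{\hat\xi}}(d+s)e^{i_{\hat\xi}}=d+s-\mathcal L_{\hat\xi}+i_{\Omega^\xi}=e^{i_\chi}(d+s-\mathcal L_\xi)e^{-i_\chi}. \tag{24}$$

Since $\tilde d$ is a nilpotent derivation, we may substitute in (23)

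$$d\to\tilde d,\qquad (A,P)\to e^{i_\chi}(\mathcal A,\mathcal P),\qquad (\hat A,\hat P)\to(\hat{\mathcal A},\hat{\mathcal P}).$$

The curvatures become

$$(F,H^I)\to e^{i_\chi}\big(F(\phi),H^I(\phi)\big),\qquad (\hat F,\hat H^I)\to\big(F(B)+\Omega^A,\;H^I(B)+\Omega^I\big). \tag{25}$$

The second relation defines $\Omega^A$ and $\Omega^I$ as the components of positive ghost number. We take the quantum fields in this sector to be $\chi$ and the components of $a$ and $p^I$. Both changes of variables are triangular, hence locally invertible. For the spin connection, the one-form components of $a$ and $\Omega^A$ are not new variables. They are $\eta$-independent functions of the vielbein variables.

Equations (23)–(25) give

$$sa=\mathcal L_{\hat\xi}a-[\eta^A,a]-\Omega^A+\cdots,\qquad sp^I=\mathcal L_{\hat\xi}p^I-\Omega^I+\cdots, \tag{26}$$

where $\eta^A$ is the ghost in $\hat{\mathcal A}$. The omitted terms contain no background ghosts and vanish at $q=0$. The Bianchi identities for the hatted curvatures (25) show that $\Omega^A$ and $\Omega^I$ transform like $a$ and $p^I$. Directly from their definitions, $\chi$ and $\Omega^\xi$ obey (2) and (3) as vector fields.

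For the vielbein and matter fields we use geodesic splitting, and for the antighosts we use (21). The calculation leading to (20) applies with the gauge ghost equal to $\eta^A+c-i_\chi A$, and with $\Omega_2$ replaced by $(\Omega^\xi,\Omega_2^A-i_{\Omega^\xi}\hat A)$. Neither change introduces any further dependence on $\eta$.

The splitting is therefore covariant, and (A) holds. An invariant $\Psi$ is obtained from a gauge fermion of the free theory by using the background vielbein and covariant derivatives.

It remains to check (B). Let $B_0$ have a flat vielbein and constant scalars, with the other fields zero. The solutions of $R(B_0)\epsilon=0$ are the Euclidean motions with their compensating local rotations, the constant parameters of the unbroken subgroup $G'$, and closed tensor gauge parameters. The last are exact, and so have the form $Z\lambda$. Take $G_0=\mathrm{Spin}(d)\times G'$, which acts linearly in normal coordinates on the target.

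For these parameters, $\delta_\epsilon$ can differ from the rigid transformation only on the backgrounds $\hat P^I$. The two agree on $\hat H^I$. So, at the first $I$ for which they differ, the difference is a closed local form vanishing at $B_0$. Such a form of degree less than $d$ is exact, by the algebraic Poincaré lemma [17]. It can be removed by a field-dependent tensor gauge parameter. Repeating this for increasing $I$ gives $k(B)$.

The results of sections 3 and 4 thus apply to all these theories. Since $W_1$ in (16) may contain a Green–Schwarz term $\int P\wedge X(F)$, *a Green–Schwarz cancellation at one loop extends to all orders.*

### Closure alone is not enough

Some condition on the generators is needed for (14). In four dimensions, take a Maxwell field and scalars $\psi,\varphi,\lambda,\rho,f$, with

$$S=\int\Big[\tfrac14F_{\mu\nu}^2+\tfrac12(\partial\psi)^2+\lambda E+\rho f\Big],\qquad E=-\partial^2\varphi+\mu\psi^2 . \tag{27}$$

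This is invariant under $\delta A_\mu=\partial_\mu\epsilon$, $\delta\lambda=\epsilon f$, $\delta\rho=-\epsilon E$, with the other fields inert. These transformations are irreducible and commute off shell. They differ from the linear Maxwell ones by terms which vanish on shell.

The $\psi$ loop gives a non-zero divergence proportional to $\mu^2\int\lambda^2$. An invariant functional has no term bilinear in $\lambda$: for constant $\epsilon$, nothing could cancel its variation, which is bilinear in $\lambda$ and $f$. A local field redefinition changes the terms bilinear in $\lambda$ only by multiples of $\partial^2\lambda$. So the divergence cannot be removed by an invariant counterterm and a field redefinition, and these generators are deformed.

## 6. Conclusion

For any gauge theory with a covariant splitting and an invariant regularization, the renormalized actions are (14) and (15), with undeformed gauge transformations. Without an invariant regularization, and given (A) and (B), the one-loop condition (16) is necessary and sufficient for the background and BRST identities to hold to all orders. These results include nonlinear generators and antisymmetric tensors with Chern–Simons couplings.

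The analysis is perturbative and rests on the quantum action principle. It does not treat global anomalies or open algebras, and we have not constructed a covariant splitting for local supersymmetry.
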